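\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\textup d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\RR}{{\cal R}}
\newcommand{\TT}{{\cal T}}
\newcommand{\LL}{{\cal L}}
\newcommand{\XX}{{\cal X}}
\newcommand{\KO}{{\rm KO}}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcorollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Global exact controllability to trajectories for viscous conservation laws with an arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous scalar conservation law in a bounded domain of~$\R^d$ with a localised control. For every $C^1$ flux, any state can be steered exactly to any trajectory in a time that is logarithmic in the size of the data. In general, the logarithm cannot be removed. For a class of fluxes that includes all those whose components are convex or concave near~$\pm\infty$, we give a necessary and sufficient condition for the time to be independent of the initial state, and we find its exact order of growth when the condition fails. If the derivative of such a flux grows at the same rate at~$+\infty$ and~$-\infty$, then one time serves all states and all trajectories, whatever that rate is.
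\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Let $D\subset\R^d$, $d\ge1$, be a bounded domain with smooth boundary, and let~$\omega$ be a non-empty open set with $\overline\omega\subset D$. This paper concerns the problem
\begin{gather}
\p_tu-\nu\Delta u+\diver A(u)=h(t,x)+\zeta(t,x),\label{eq}\\
u|_{\p D}=0,\qquad u(0)=u_0.\label{bc}
\end{gather}
We fix the viscosity $\nu>0$, a flux $A\in C^1(\R,\R^d)$ with $A(0)=0$, and a force $h\in L^\infty(\R_+\times D)$. A \emph{control} is a bounded function~$\zeta$ vanishing for $x\notin\omega$. The problem is well posed for $u_0\in L^1(D)$ (see Section~\ref{s-wp}), and $\RR_t(u_0,h+\zeta)$ stands for its solution at time~$t$. Let $\TT(u_0,\hat u_0)\in[0,\infty]$ be the infimum of the times~$T$ for which some control gives
\begin{equation}\label{goal}
\RR_T(u_0,h+\zeta)=\RR_T(\hat u_0,h).
\end{equation}
The control can be switched off, so~\eqref{goal} is achievable for all $T>\TT(u_0,\hat u_0)$.

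For the Burgers equation ($d=1$, $A(u)=u^2/2$), with a force that is also uniformly locally in~$H^1$ and with square-integrable controls, Shirikyan~\cite{Shi} proved two results.

\medskip
{\bf Controllability in a uniform time.} {\sl The function~$\TT$ is bounded on $L^2\times L^2$.}

\smallskip
{\bf Obstruction to approximate controllability.} {\sl Given $T_0,R>0$, there is a state whose distance from every state reachable at a time $T\ge T_0$ is at least~$R$.}

\medskip\noindent
They build on work of Fursikov and Imanuvilov~\cite{FI}, D\'{\i}az~\cite{Dia}, and Coron~\cite{Cor}. In several dimensions, Djurdjevac and Shirikyan~\cite{DS} obtained \emph{approximate} controllability to trajectories, with a one-dimensional control, under the condition
\begin{equation}\label{S}
\textstyle\operatorname{sgn}(u)\sum_jA_j'(u)\ge c|u|-C.
\end{equation}
Djurdjevac and Rosati~\cite{DR} then showed that, for coercive or polynomially growing fluxes, trajectories approach each other exponentially even without control; see also~\cite{HS} for stationary forces. Exact controllability for nonlinearities of at most linear growth is treated in~\cite{IY}. This leaves two questions.
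\begin{itemize}
\item Does \emph{exact} controllability to trajectories hold in any dimension with no growth condition on~$A$? This is Open Problem~1 in~\cite{DS}.
\item For which fluxes is the time of control \emph{independent of the initial state}?
\end{itemize}

We answer the first question positively, and the second for a large class of fluxes. Set
\begin{gather*}
L_\pm(r)=1+\max_{0\le v\le r}|A'(\pm v)|,\qquad L=\max\{L_+,L_-\},\\
I(R)=1+\int_1^R\Bigl(\frac1{L_+(r)^2}+\frac1{L_-(r)^2}\Bigr)\frac{\dd r}r,
\end{gather*}
and introduce two conditions of Keller--Osserman type:
\begin{equation}\tag{$\KO_\pm$}
\int_1^\infty\frac{\dd r}{rL_\pm(r)}<\infty.
\end{equation}
We call~$A$ \emph{tame} if there are unit vectors $\ee_+,\ee_-$ and numbers $c,C>0$ such that
\begin{equation}\label{tame}
\ee_\pm\cdot A'(\pm r)\ge cL_\pm(r)-C\quad\mbox{for $r\ge0$}.
\end{equation}
This is no restriction on the rate of growth. It holds if~$A'$ is bounded. It also holds if every~$A_j$ is convex or concave near~$+\infty$ and near~$-\infty$: then $A_j'(\pm r)$ is monotone for large~$r$, and one takes for~$\ee_\pm$ a normalised vector of signs.

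\begin{mtheorem}
In the following assertions, $u_0,\hat u_0\in L^1(D)$ are arbitrary, and~$C$ does not depend on them.
\begin{itemize}
\item[\bf(a)] For every flux,
\begin{equation}\label{log}
\TT(u_0,\hat u_0)\le C\log\bigl(2+\|u_0\|_1+\|\hat u_0\|_1\bigr).
\end{equation}
\item[\bf(b)] The function~$\TT$ is bounded if, for some $\e>0$, both signs, and all large~$r$,
\begin{equation}\label{big}
\max_{0\le v\le r}|A(\pm v)|\ge r(\log r)^{1+\e}.
\end{equation}
It is identically zero, so that any positive time suffices, if
\begin{equation}\label{small}
\int_1^\infty\frac{\dd r}{rL(r)^2}=\infty.
\end{equation}
\item[\bf(c)] If $A$ is tame, then
\begin{equation}\label{upper}
\TT(u_0,\hat u_0)\le C\,I\bigl(1+\|u_0\|_1+\|\hat u_0\|_1\bigr).
\end{equation}
If, in addition, neither $(\KO_+)$ nor $(\KO_-)$ holds, then
\begin{equation}\label{upper2}
\TT(u_0,\hat u_0)\le C\,I\bigl(1+\|\hat u_0\|_1\bigr).
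\end{equation}
If one of them holds, then~\eqref{upper} is sharp: for any~$\hat u_0$ there is $c>0$ such that
\begin{equation}\label{lower}
\sup_{\|u_0\|_1\le R}\TT(u_0,\hat u_0)\ge c\,I(R)\quad\mbox{for all large $R$}.
\end{equation}
\item[\bf(d)] Let $A$ be tame and satisfy $(\KO_+)$ or $(\KO_-)$. For any $T_0,R>0$ there is $u_1\in L^\infty(D)$ such that $\|\RR_T(u_0,h+\zeta)-u_1\|_1\ge R$ for all $T\ge T_0$, all~$u_0$, and all integrable~$\zeta$ vanishing for $x\notin\omega$.
\end{itemize}
\end{mtheorem}

\begin{mcorollary}
Let $A$ be tame.
\begin{itemize}
\item[\rm(i)] For any $\hat u_0$, we have $\sup_{u_0}\TT(u_0,\hat u_0)<\infty$ if and only if $I(\infty)<\infty$ or both conditions $(\KO_\pm)$ fail.
\item[\rm(ii)] If $L_+/L_-$ and $L_-/L_+$ are bounded, then $\TT$ is bounded on $L^1\times L^1$.
\end{itemize}
\end{mcorollary}

Indeed, (i) follows from~(c), and in~(ii) either~\eqref{small} holds or $I(\infty)<\infty$.

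Assertions (b) and~(d) contain both results of~\cite{Shi} quoted above, and~\eqref{big} is much weaker than~\eqref{S}. Part~(ii) covers all polynomial fluxes, as well as $A(u)=u\log^\beta(2+u^2)\,\ee$ for every $\beta\ge0$. On the other hand, uniform-time controllability does \emph{not} extend to all fluxes. For $A(u)=\max\{u,0\}^2\,\ee$ with $\ee\ne0$, we have $I(R)\asymp\log R$, so that~\eqref{log} is optimal. More generally, if~$A$ is tame and $L_\pm(r)\asymp(\log r)^{\beta_\pm}$, then the time is unbounded in~$u_0$ exactly when $\max\beta_\pm>1$ and $\min\beta_\pm\le\frac12$.

Two points are not settled here. We have no necessary and sufficient condition for fluxes that are not tame. Also, if both $(\KO_\pm)$ and~\eqref{small} fail while $I(\infty)=\infty$, we do not know whether the dependence on~$\hat u_0$ in~\eqref{upper2} can be removed. In the last example, this is the range $\min\beta_\pm\le\frac12<\max\beta_\pm\le1$.

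Several ideas are borrowed. Combining free decay with a local result, and using barriers to prove obstructions, is the strategy of \cite{Dia,Cor,FG07,Shi}. Porretta and Zuazua~\cite{PZ} obtained sharp waiting times in this way for viscous Hamilton--Jacobi equations. Condition~\eqref{small} is an integral counterpart of the $o(\log^{1/2})$ condition imposed in~\cite{DFGZ} on first-order coefficients, and it admits the critical growth. Giving the solution a sign by a constant control and then letting it decay is due to Le~Balc'h~\cite{LB}, for semilinear heat equations. We do so repeatedly, with a sign that depends on the amplitude.

Section~\ref{s-scheme} reduces the upper bounds for~$\TT$ to five propositions. Section~\ref{s-prelim} collects the tools. Section~\ref{s-proofs} proves the five propositions, inequality~\eqref{lower}, and assertion~(d). Three standard arguments are given in the Appendix.

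\subsubsection*{Notation}
We write $J_T=[0,T]$, $Q_T=(0,T)\times D$, $u^\pm=\max\{\pm u,0\}$, and $H=\|h\|_{L^\infty}$. The norm of $L^p(D)$ is~$\|\cdot\|_p$, and $|\cdot|$ applied to a set is its Lebesgue measure. We put
$$
\LL u=\p_tu-\Delta u+\diver A(u),\qquad \XX_T=L^2(J_T,H_0^1)\cap W^{1,2}(J_T,H^{-1}).
$$
The diameter of~$D$ is~$\ell$. For a unit vector~$\ee$, the function $y_\ee(x)=\ee\cdot x-\min_{z\in\overline D}\ee\cdot z$ maps~$D$ into $[0,\ell]$. The letters $c,C,C_i$ denote positive numbers that do not depend on the solutions considered, unless we say otherwise.

\section{Time of control: scheme of the proof}
\label{s-scheme}
After rescaling time, we can assume that $\nu=1$. The substitution $u\mapsto-u$ replaces $A(v)$ by $-A(-v)$ and interchanges $L_+$ and~$L_-$, so each one-sided statement below has a mirror image. The constants depend on~$h$ only through~$H$, so the results can be applied from any initial time. For a tame flux, \eqref{tame} provides $\gamma_0\ge2$ and $\varkappa>0$ such that
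\begin{equation}\label{cone}
\ee_\pm\cdot A'(\pm r)\ge\varkappa L_\pm(r)\quad\mbox{whenever $L_\pm(r)\ge\gamma_0$}.
\end{equation}
We set $r_\pm(\gamma)=\inf\{r\ge0:L_\pm(r)\ge\gamma\}\in[0,\infty]$.

\subsubsection*{Step 1: Stability without control}
The first proposition is a deterministic version of the result of~\cite{DR}, valid for any flux.

\begin{proposition}\label{p-stab}
For any $M>0$ there are $C,\alpha>0$ such that, if $\|u_0\|_1\le M$ and $\|\hat u_0\|_1\le M$, then
$$
\|\RR_t(u_0,h)-\RR_t(\hat u_0,h)\|_\infty\le Ce^{-\alpha t}\quad\mbox{for $t\ge2$}.
$$
\end{proposition}

\subsubsection*{Step 2: Passing from one trajectory to another}
\begin{proposition}\label{p-exact}
Let $\tilde u,\hat u$ be two solutions of~\eqref{eq} with $\zeta=0$ and the Dirichlet condition on an interval $[s-T,s+T]$, bounded by~$M$ in absolute value. There is a control on $[s,s+T]$ steering $\tilde u(s)$ to $\hat u(s+T)$ in each of the following cases:
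\begin{itemize}
\item[\rm(i)] $|\tilde u-\hat u|\le\e$ on $[s,s+T]\times D$, where $\e=\e(M,T)>0$ is small;
\item[\rm(ii)] condition~\eqref{small} holds.
\end{itemize}
\end{proposition}

The proof joins the two trajectories with a source that is not localised, and then pushes this source out of the domain in finitely many steps. A step of length~$\delta$ multiplies the amplitude by roughly $\exp(C\delta L^2)$, which explains~\eqref{small}.

Solutions are bounded away from $t=0$, so case~(ii) gives the second half of assertion~(b). To prove~(a), we use inequality~\eqref{absorb} below. After a time $C\log(2+\|u_0\|_1+\|\hat u_0\|_1)$, both free trajectories stay in a fixed ball of~$L^\infty$. By Proposition~\ref{p-stab}, case~(i) with $T=1$ applies after a further fixed time.

\subsubsection*{Step 3: Free decay}
From now on, the force can be ignored. Suppose that, for some control~$\zeta$,
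$$
\|\RR_{T_1}(u_0,\zeta)\|_1\le M_1,\qquad\|\RR_{T_1}(\hat u_0,0)\|_1\le M_1.
$$
By the $L^1$ contraction~\eqref{contr}, restoring~$h$ increases these norms by at most $H|D|T_1$. Applying~(a) from time~$T_1$, we get
\begin{equation}\label{reduce}
\TT(u_0,\hat u_0)\le T_1+C\log(2+M_1+T_1).
\end{equation}
Thus, the next result proves the first half of~(b).

\begin{proposition}\label{p-big}
Under condition~\eqref{big}, there are $T_1,M_1>0$ such that $\|\RR_{T_1}(u_0,0)\|_1\le M_1$ for all $u_0\in L^1$.
\end{proposition}

Tame fluxes allow a more precise estimate.

\begin{proposition}\label{p-decay}
Let $A$ be tame. There is $C>0$ such that, if $\gamma\ge\gamma_0$, $M\ge1$, $u_0\in L^\infty$, and $u_0\le M$, then
$$
\RR_t(u_0,0)\le r_+(\gamma)+\frac1\gamma\quad\mbox{for}\quad
t\ge C\biggl(\frac1\gamma+\int_1^M\frac{\dd r}{r\max\{\gamma,L_+(r)\}^2}\biggr).
$$
\end{proposition}

Let us derive~\eqref{upper}, writing $R=1+\|u_0\|_1+\|\hat u_0\|_1$. If one of the numbers $r_\pm(\gamma_0)$ is infinite, then $I(R)\ge1+\gamma_0^{-2}\log R$, and~(a) suffices. Otherwise, note that at time~$1$ the two unforced solutions are bounded by~$CR$, in view of~\eqref{smooth}. Proposition~\ref{p-decay} with $\gamma=\gamma_0$ and its mirror image bring them to a fixed ball of~$L^\infty$ in a time $C\,I(CR)\le C_1I(R)$. Now use~\eqref{reduce}.

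\subsubsection*{Step 4: Choosing the sign of the solution}
When both conditions $(\KO_\pm)$ fail, the control can quickly give the solution either sign. At each amplitude, we choose the sign for which the decay is faster.

\begin{proposition}\label{p-sign}
Let $A$ be tame, and let $(\KO_+)$, $(\KO_-)$, and~\eqref{small} all fail. Then there are $T_1,M_1>0$ such that, for any $u_0\in L^1$, some control~$\zeta$ gives $\|\RR_{T_1}(u_0,\zeta)\|_1\le M_1$.
\end{proposition}

This implies~\eqref{upper2}. Indeed, if~\eqref{small} holds, then $\TT=0$. If not, we apply the above control. At time~$T_1$, both forced solutions have $L^1$ norms at most $C(1+\|\hat u_0\|_1)$, and we use~\eqref{upper} from that time on.

\section{Preliminaries on viscous conservation laws}
\label{s-prelim}

\subsection{Well-posedness and comparison}
\label{s-wp}
For bounded $u_0$ and~$g$, the equation $\LL u=g$ with conditions~\eqref{bc} has a unique bounded solution $u\in\XX_T$. This is classical: one truncates the flux and applies the maximum principle. We shall use the following form of Kato's inequality.

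\begin{lemma}\label{l-kato}
Let $G$ be either $D$ or a ball in~$D$. Let $u,v$ be bounded functions in $L^2(J_T,H^1(G))\cap W^{1,2}(J_T,H^{-1}(G))$ such that $\LL u$ and $\LL v$ are bounded and $u\le v$ on $J_T\times\p G$. Set $w=u-v$ and $a=\int_0^1A'(v+\sigma w)\,\dd\sigma$. Then, for any non-negative $\phi\in C^2(\overline G)$ and $0\le s\le t\le T$,
\begin{equation}\label{kato}
\int_G\phi\,w^+\dd x\,\Big|_s^t\le\int_s^t\!\!\int_{\{w>0\}}
\bigl((\Delta\phi+a\cdot\nabla\phi)w+\phi\,(\LL u-\LL v)\bigr)\,\dd x\,\dd t'.
\end{equation}
\end{lemma}

The choice $\phi=1$ gives the \emph{comparison principle}: if, in addition, $u(0)\le v(0)$ and $\LL u\le\LL v$ on the set $\{u>v\}$, then $u\le v$. It also shows that the norms $\|\RR_t(u_0,0)^\pm\|_1$ are non-increasing and that
\begin{equation}\label{contr}
\|\RR_t(u_0,g)-\RR_t(u_0',g')\|_1\le\|u_0-u_0'\|_1+\|g-g'\|_{L^1(Q_t)}.
\end{equation}
We use~\eqref{contr} to extend $\RR_t$ by continuity to integrable $u_0$ and~$g$.

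\subsection{Bounds that do not depend on the flux}
The flux drops out of the energy estimates; cf.~\cite{EZ} for the whole space.

\begin{lemma}\label{l-smooth}
There are $C,c>0$, depending only on~$D$, such that for any $u_0\in L^1$ and $|g|\le H$ the function $u(t)=\RR_t(u_0,g)$ satisfies
\begin{align}
\|u^\pm(t)\|_\infty&\le Ct^{-d/2}\|u_0^\pm\|_1+Ht,&t&>0,\label{smooth}\\
\|u(t)\|_\infty&\le C\bigl(e^{-ct}\|u_0\|_1+H\bigr),&t&\ge1.\label{absorb}
\end{align}
\end{lemma}

In particular, $u$ is a bounded weak solution on any interval $[s,T]$ with $s>0$.

\subsection{Local estimates}
\label{s-local}
We need two classical facts; see Sections 8, 10, and~11 in~\cite[Chapter~III]{LSU}.

First, let $x\in D$, $0<r\le1$, and $P=(t-r^2,t]\times\{x'\in D:|x'-x|<r\}$. Let~$w$ be a weak solution, in the energy class, of
$$
\p_tw-\Delta w+\diver(aw)=f_0+\diver f_1\quad\mbox{in $P$},
$$
vanishing on~$\p D$. If $r|a|\le1$ and $f=(f_0,f_1)$ is bounded, then~$w$ is continuous in~$P$, and
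\begin{equation}\label{moser}
|w(t,x)|\le C\bigl(r^{-1-d/2}\|w\|_{L^2(P)}+\|f\|_{L^\infty(P)}\bigr),
\end{equation}
where $C$ depends only on~$D$.

Second, let $u$ be a bounded weak solution of $\LL u=h$ in $(s,T)\times G$, where $G\subset D$ is open. Then $\nabla u$, and hence $\p_tu-\Delta u$, is bounded on $(s',T)\times G'$ for any $s'>s$ and $G'\Subset G$.

\subsection{Carleman inequality}
\label{s-carleman}
Fix $T>0$ and a non-empty open set $\omega_0\Subset\omega$, and put $\xi(t)=(t(T-t))^{-1}$. The following results are due to Fursikov and Imanuvilov~\cite[Chapter~I]{FI}; see also~\cite[Section~1]{FG06}. There is $\psi\in C^2(\overline D)$ such that
\begin{equation}\label{psi}
0\le\psi\le1,\qquad\psi|_{\p D}=0,\qquad\nabla\psi\ne0\quad\mbox{on $\overline D\setminus\omega_0$}.
\end{equation}
Furthermore, there are a strictly positive function $\rho_0\in C^2(\overline D)$ and numbers $C,\tau_0\ge1$ such that, with $\rho(t,x)=\xi(t)\rho_0(x)$, the inequality
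\begin{multline}\label{carl}
\iint_{Q_T}e^{-2\tau\rho}\bigl(\tau\xi|\nabla p|^2+(\tau\xi)^3p^2\bigr)\\
\le C\iint_{Q_T}e^{-2\tau\rho}|\p_tp+\Delta p|^2+C\iint_{(0,T)\times\omega_0}e^{-2\tau\rho}(\tau\xi)^3p^2
\end{multline}
holds for all $\tau\ge\tau_0$ and all $p\in C^2(\overline Q_T)$ vanishing on $J_T\times\p D$. We use its dual form. Write $\|f\|_{(\tau)}=\|e^{\tau\rho}f\|_{L^2(Q_T)}$.

\begin{lemma}\label{l-linear}
For $\tau\ge\tau_0$ there is a linear map~$S_\tau$ taking any $f=(f_0,f_1)$ with $\|f\|_{(\tau)}<\infty$ to a function $w\in\XX_T$ such that $w(0)=w(T)=0$,
$$
\p_tw-\Delta w=f_0+\diver f_1\quad\mbox{in $(0,T)\times(D\setminus\overline\omega_0)$},
$$
and $\|w\|_{(\tau)}\le C\tau^{-1/2}\|f\|_{(\tau)}$, where $C$ does not depend on~$\tau$.
\end{lemma}

\section{Proofs of the main results}
\label{s-proofs}

\subsection{Stability: proof of Proposition~\ref{p-stab}}
By~\eqref{absorb}, both solutions are bounded for $t\ge1$ by a number $M_1$ depending on~$M$. Their difference~$w$ satisfies $\p_tw-\Delta w+\diver(aw)=0$ with $|a|\le L(M_1)$. Take $K=L(M_1)+1$, any unit vector~$\ee$, and $\phi=2e^{K\ell}-e^{Ky_\ee}$. Then
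$$
e^{K\ell}\le\phi\le2e^{K\ell},\qquad\Delta\phi+a\cdot\nabla\phi\le-1.
$$
Applying~\eqref{kato} to $w$ and~$-w$, we see that $\int\phi|w|\,\dd x$ decays exponentially, at the rate $e^{-K\ell}/2$. It remains to use~\eqref{moser} with $r=1/K$ and the inequality $\|w\|_2^2\le2M_1\|w\|_1$. \qed

\subsection{Removing a source: proof of Proposition~\ref{p-exact}}
Shift time so that $s=0$, and fix open sets $\omega_0\Subset\omega_1\Subset\omega_2\Subset\omega$. Let~$\rho$ be the weight of Section~\ref{s-carleman}, and let~$\kappa_0$ be its maximum on $[T/3,2T/3]\times\overline D$. In this subsection, constants may depend on~$T$.

We call $(v,f)$ a \emph{pair of order}~$\kappa$ if $v\in\XX_T$ and $f=(f_0,f_1):Q_T\to\R^{1+d}$ are bounded, $f=0$ on $\{\rho>\kappa\}$, and
\begin{gather*}
\LL v=h+f_0+\diver f_1\quad\mbox{in $(0,T)\times(D\setminus\overline\omega_2)$},\\
v(0)=\tilde u(0),\qquad v(T)=\hat u(T).
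\end{gather*}
Since $\rho>0$, a pair of order $\kappa\le0$ has $f=0$.

\begin{lemma}\label{l-step}
There is $C_*>0$, depending only on $D$, $\omega$, and~$T$, with the following property. Let $(v,f)$ be a pair of order $\kappa\in(0,\kappa_0]$ with $|v|\le M$ and $|f|\le m$. Given $M'>M$ and $\delta\in(0,\kappa_0]$, set
$$
\lambda=L(M'),\qquad\Gamma=C_*(\lambda/\delta)^{d+3}\exp(C_*\delta\lambda^2).
$$
If $M+\Gamma m\le M'$, then there is a pair $(v',f')$ of order $\kappa-\delta$ with $|v'|\le M'$ and $|f'|\le\Gamma m$.
\end{lemma}

\begin{proof}
Let $\tilde A$ coincide with~$A$ on $[-M',M']$ and be constant on each of the two remaining half-lines. Set $F(w)=\tilde A(v+w)-A(v)$. Then $F(0)=0$ and $|F(w)-F(w')|\le\lambda|w-w'|$. Take $\tau=C_1\lambda^2$ with a large~$C_1$. By Lemma~\ref{l-linear}, the map $w\mapsto-S_\tau(f_0,f_1+F(w))$ has Lipschitz constant at most~$\frac12$ for the norm $\|\cdot\|_{(\tau)}$. Its fixed point $w\in\XX_T$ vanishes at $t=0$ and $t=T$ and satisfies
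\begin{gather}
\p_tw-\Delta w+\diver F(w)=-f_0-\diver f_1\quad\mbox{for $x\notin\overline\omega_0$},\label{w}\\
\|w\|_{(\tau)}\le C\|f\|_{(\tau)}\le Ce^{\tau\kappa}m.\label{wnorm}
\end{gather}

We next estimate~$w$ on the set $E=\{(t,x)\in Q_T:\rho\ge\kappa-2\delta,\ x\notin\omega_1\}$. Extend $w$ and~$f$ by zero, and $\min\{\rho,\kappa_0\}$ by~$\kappa_0$, to $t\le0$. The last function is Lipschitz, because $\{\rho\le\kappa_0\}$ is a compact subset of $(0,T)\times\overline D$. Let $r=c\delta/\lambda$ with a small~$c$. Then $r\lambda\le1$, and a cylinder~$P$ of radius~$r$ with vertex in~$E$ does not meet $\R\times\overline\omega_0$. Moreover, $\rho\ge\kappa-3\delta$ on $P\cap Q_T$, so that $\|w\|_{L^2(P)}\le Ce^{3\tau\delta}m$ by~\eqref{wnorm}. Writing $F(w)=aw$ with $|a|\le\lambda$ and applying~\eqref{moser}, we obtain
\begin{equation}\label{wsup}
|w|\le C(\lambda/\delta)^{1+d/2}e^{3\tau\delta}m\quad\mbox{on $E$}.
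\end{equation}

Take smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ such that $\chi_1=0$ on~$\omega_1$, $\chi_1=1$ outside~$\omega_2$, $\chi_2=0$ on $(-\infty,-2]$, and $\chi_2=1$ on $[-1,\infty)$. Define
$$
\chi(t,x)=\chi_1(x)\,\chi_2\bigl((\rho(t,x)-\kappa)/\delta\bigr),\qquad v'=v+\chi w.
$$
The function~$\chi$ vanishes outside~$E$, and its derivatives of order at most two are bounded by $C\delta^{-2}$. If~$C_*$ is large, \eqref{wsup} gives $|v'|\le M+\Gamma m\le M'$. Hence $A(v')-A(v)=F(\chi w)$. Using~\eqref{w}, we find that $\LL v'=h+f_0'+\diver f_1'$ for $x\notin\overline\omega_2$, where
\begin{align*}
f_0'&=(1-\chi)f_0+\nabla\chi\cdot\bigl(f_1+F(w)\bigr)+(\p_t\chi+\Delta\chi)w,\\
f_1'&=(1-\chi)f_1+F(\chi w)-\chi F(w)-2w\nabla\chi.
\end{align*}
Put $f'=0$ for $x\in\overline\omega_2$. Then $f'=0$ on $\{\rho>\kappa-\delta\}$. The above formulas involve~$w$ only on~$E$, with coefficients bounded by $C(\lambda/\delta)^2$. Since $\lambda/\delta\ge1/\kappa_0$, it follows from~\eqref{wsup} that $|f'|\le\Gamma m$ for a large~$C_*$.
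\end{proof}

{\it Step 1: The initial pair}. Let $\beta(t)\in[0,1]$ be smooth, equal to~$1$ for $t\le T/3$ and to~$0$ for $t\ge2T/3$. The functions
\begin{gather*}
v_0=\beta\tilde u+(1-\beta)\hat u,\\
f_0=\beta'(\tilde u-\hat u),\qquad f_1=A(v_0)-\beta A(\tilde u)-(1-\beta)A(\hat u)
\end{gather*}
form a pair of order~$\kappa_0$ with $|v_0|\le M$ and $|f|\le CL(M)\sup|\tilde u-\hat u|$.

\smallskip
{\it Step 2: A pair with $f=0$}. In case~(i), one application of Lemma~\ref{l-step}, with $M'=M+1$ and $\delta=\kappa_0$, gives a pair of order zero, provided that~$\e$ is small.

In case~(ii), put $M_j=\exp(2^j)$ and $\lambda_j=L(M_{j+1})$. We have
$$
\int_{M_{j+1}}^{M_{j+2}}\frac{\dd r}{rL(r)^2}\le\frac{2^{j+1}}{\lambda_j^2},
$$
so $\sum_j2^j\lambda_j^{-2}=\infty$. The indices with $\lambda_j>2^j$ contribute a finite amount. Therefore
$$
\sum_{j\in{\cal J}}\delta_j=\infty,\quad\mbox{where}\quad
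{\cal J}=\{j:\lambda_j\le2^j\},\quad\delta_j=\min\Bigl\{\kappa_0,\frac{2^{j-1}}{C_*\lambda_j^2}\Bigr\}.
$$
For $j\in{\cal J}$ we have $\lambda_j/\delta_j\le C4^j$. Thus the number~$\Gamma$ corresponding to $M'=M_{j+1}$ and $\delta=\delta_j$ does not exceed $C4^{(d+3)j}\exp(2^{j-1})$, which is at most $M_j/2$ for large~$j$. Since $M_j+M_j^2/2\le M_{j+1}$, the lemma turns a pair with $|v|,|f|\le M_j$ into a pair with $|v'|,|f'|\le M_{j+1}$ whose order is smaller by~$\delta_j$. We start from an index so large that the initial pair is bounded by~$M_j$, and run through the successive elements of~$\cal J$. After finitely many steps, the order is non-positive.

\smallskip
{\it Step 3: The control}. Let $(v,0)$ be the pair obtained in Step~2. Extended by~$\tilde u$ to $t<0$, the function~$v$ solves $\LL v=h$ in $(-T,T)\times(D\setminus\overline\omega_2)$. Take a smooth function $\chi_0(x)$ equal to~$0$ near~$\overline\omega_2$ and to~$1$ outside a compact subset of~$\omega$. Set $u=v_0+\chi_0(v-v_0)$ and $\zeta=\LL u-h$. Then $u\in\XX_T$ is bounded, has the required values at $t=0$ and $t=T$, and $\zeta=0$ outside~$\omega$. Finally, $\zeta$ is bounded by the second fact in Section~\ref{s-local}, applied to $v$, $\tilde u$, and~$\hat u$. \qed

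\subsection{Free decay: proofs of Propositions~\ref{p-big} and~\ref{p-decay}}
The following estimate uses neither convexity nor a sign condition.

\begin{lemma}\label{l-dist}
Let $u\in\XX_T$ be a bounded solution of $\LL u=0$, and let $\mu(k)$ be the measure of $\{(t,x)\in Q_T:u>k\}$. Then
$$
\mu(k)\max_{0\le v\le k}|A(v)|\le2\ell\,\|u^+(0)\|_1\quad\mbox{for $k>0$}.
$$
\end{lemma}

\begin{proof}
Let $\beta$ be a bounded non-decreasing Lipschitz function vanishing on $(-\infty,0]$. Put $\eta(v)=\int_0^v\beta$ and $q(v)=\int_0^v\beta A'$. We test the equation with $y_\ee\beta(u)$. Since $\int_D\nabla\eta(u)\,\dd x=0$, this gives
$$
\frac{\dd}{\dd t}\int_Dy_\ee\eta(u)\,\dd x+\int_Dy_\ee\beta'(u)|\nabla u|^2\dd x=\int_D\ee\cdot q(u)\,\dd x.
$$
Hence $-\ee\cdot\iint_{Q_T}q(u)\le\ell\,\|u^+(0)\|_1\sup\beta$. The unit vector~$\ee$ is arbitrary, so
\begin{equation}\label{moment}
\Bigl|\int_0^\infty\beta(v)A'(v)\mu(v)\,\dd v\Bigr|\le\ell\,\|u^+(0)\|_1\sup\beta.
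\end{equation}
By dominated convergence, \eqref{moment} holds for every bounded non-decreasing $\beta\ge0$ on $(0,\infty)$. Assuming that $\mu(k)>0$, we apply it to
$$
\beta_1(v)=\min\{1/\mu(v),1/\mu(k)\},\qquad\beta_2(v)={\mathbf1}_{\{v>k\}}/\mu(k).
$$
As $(\beta_1-\beta_2)\mu$ is the indicator function of $(0,k]$, we get $\mu(k)|A(k)|\le2\ell\|u^+(0)\|_1$. The lemma follows because~$\mu$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-big}]
By symmetry, it is enough to bound $\|u^+(t)\|_1$, which is non-increasing. Suppose that $\|u^+(t_0)\|_1\le2^{j+1}$, where $j\ge j_0$ and~$j_0$ is large. By~\eqref{smooth}, we have $u\le K_j:=Cj^d2^j$ for $t\ge t_1:=t_0+j^{-2}$. Let $k_j=2^{j-1}/|D|$. Lemma~\ref{l-dist} on the interval $[t_1,t_1+\theta]$ and condition~\eqref{big} give
\begin{align*}
\theta\,\|u^+(t_1+\theta)\|_1\le\int_0^{K_j}\mu(k)\,\dd k
&\le\theta|D|k_j+\int_{k_j}^{K_j}\frac{2^{j+2}\ell\,\dd k}{k(\log k)^{1+\e}}\\
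&\le2^{j-1}\bigl(\theta+C_1j^{-1-\e}\log j\bigr).
\end{align*}
Taking $\theta=C_1j^{-1-\e}\log j$, we obtain $\|u^+(t_1+\theta)\|_1\le2^j$. Therefore, whatever~$u_0$ is, the norm is at most~$2^{j_0}$ after the finite time $\sum_{j\ge j_0}(j^{-2}+C_1j^{-1-\e}\log j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-decay}]
For $n\ge0$, put $\gamma_n=2^n\gamma$ and $m_n=\min\{M,r_+(\gamma_n)\}$. We claim that if $u(t_0)\le m_{n+1}+\gamma_{n+1}^{-1}$, then
\begin{equation}\label{claim}
u(t)\le m_n+\gamma_n^{-1}\quad\mbox{for $t\ge t_0+\theta_n$},\qquad
\theta_n=C\bigl(\gamma_n^{-1}+\gamma_n^{-2}\log^+m_{n+1}\bigr).
\end{equation}
This is obvious if $m_n=M$, because $u\le M$. Otherwise, \eqref{cone} shows that $\ee_+\cdot A'(v)\ge2b$ for $v\ge m_n$, where $b=\varkappa\gamma_n/2$. The function
$$
\bar u=m_n+(m_{n+1}+1)\exp\bigl(b\,y_{\ee_+}-b^2(t-t_0)\bigr)
$$
satisfies $\LL\bar u=b(\bar u-m_n)\bigl(\ee_+\cdot A'(\bar u)-2b\bigr)\ge0$, so $u\le\bar u$ for $t\ge t_0$. We have $\bar u\le m_n+\gamma_n^{-1}$ as soon as
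$$
t-t_0\ge\ell b^{-1}+b^{-2}\log\bigl(\gamma_n(m_{n+1}+1)\bigr),
$$
and~\eqref{claim} follows.

Since $m_n=M$ for large~$n$, we can iterate~\eqref{claim} down to $n=0$. The total time is at most $\sum_n\theta_n$. The inequality $r<m_{n+1}$ implies that $r<M$ and $L_+(r)<2\gamma_n$, whence
$$
\sum_{n\ge0}\frac{\log^+m_{n+1}}{\gamma_n^2}
\le\int_1^M\sum_{n\ge0:\,2\gamma_n>L_+(r)}\frac1{\gamma_n^2}\,\frac{\dd r}r
\le C\int_1^M\frac{\dd r}{r\max\{\gamma,L_+(r)\}^2}.
$$
Together with $\sum_n\gamma_n^{-1}=2/\gamma$, this proves the proposition.
\end{proof}

\subsection{Choosing the sign: proof of Proposition~\ref{p-sign}}
\begin{lemma}\label{l-sign}
Let $A$ be tame and let $(\KO_+)$ fail. There is $C>0$ with the following property. If $\gamma\ge\gamma_0$, $M\ge1$, $L(M)\le2\gamma$, and $\|u_0\|_\infty\le M$, then there are a control~$\zeta$ and a time $\theta\le C(\gamma^{-1}+\gamma^{-2}\log M)$ such that
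$$
0\le\RR_\theta(u_0,\zeta)\le r_+(\gamma)+\gamma^{-1}.
$$
\end{lemma}

\begin{proof}
Set $\Lambda(v)=2\gamma$ for $v\le0$ and $\Lambda(v)=\max\{2\gamma,L_+(v)\}$ for $v\ge0$. This function is continuous and non-decreasing, and $|A'(v)|\le\Lambda(v)$ for $v\ge-M$. With a number $K\ge1$ to be fixed below, let~$U$ solve
$$
U'=\Psi(U),\qquad U(0)=0,\qquad\mbox{where }\Psi(v)=K\int_{-2M}^v\Lambda(v')\,\dd v'.
$$
For $v\ge M$ we have $\Psi(v)\le3Kv\Lambda(v)$. Since $(\KO_+)$ fails, $U$ is defined and increasing on~$\R$. Moreover, $U(z)\ge2M(e^{2K\gamma z}-1)$, with equality for $z\le0$. Hence $U(-1)\le-M$ and $M':=U(1)\ge M$, and
\begin{equation}\label{M1}
\int_M^{M'}\frac{\dd v}{v\Lambda(v)}\le3K\int_0^{M'}\frac{\dd v}{\Psi(v)}=3K.
\end{equation}

Take~$\psi$ as in~\eqref{psi} and define $\underline u=U(\psi(x)-2+2\gamma t)$ for $0\le t\le\gamma^{-1}$. Then $\underline u(0)\le-M$, $\underline u\le0$ on~$\p D$, and $\underline u(\gamma^{-1})\ge0$. On the set $\{\underline u\ge-M\}$,
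\begin{align*}
\LL\underline u&=\Psi(\underline u)\bigl(2\gamma-\Delta\psi+A'(\underline u)\cdot\nabla\psi-K\Lambda(\underline u)|\nabla\psi|^2\bigr)\\
&\le\Psi(\underline u)\Lambda(\underline u)\bigl(C_1-K|\nabla\psi|^2\bigr),
\end{align*}
where $C_1$ depends only on~$\psi$. We fix~$K$ so that $K|\nabla\psi|^2\ge C_1$ outside~$\omega$. Then $\LL\underline u\le N{\mathbf1}_\omega$ on $\{\underline u\ge-M\}$, with $N=C_1\Psi(M')\Lambda(M')$.

Apply the control $\zeta=N{\mathbf1}_\omega$ on $[0,\gamma^{-1}]$. It is non-negative, so the solution satisfies $u\ge-M$, and therefore $\{\underline u>u\}\subset\{\underline u>-M\}$. The comparison principle gives $u\ge\underline u$. Consequently,
$$
0\le u(\gamma^{-1})\le M+N/\gamma\le M'':=C_2M'\Lambda(M')^2,
$$
where $C_2\ge1$. In view of~\eqref{M1},
$$
\int_M^{M''}\frac{\dd v}{v\Lambda(v)}\le3K+\frac{\log(C_2\Lambda(M')^2)}{\Lambda(M')}\le C_3,
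$$
and so
$$
\int_1^{M''}\frac{\dd r}{r\max\{\gamma,L_+(r)\}^2}\le\frac{\log M}{\gamma^2}+\frac{2C_3}\gamma.
$$
We now switch the control off. The solution remains non-negative, and Proposition~\ref{p-decay} completes the proof.
\end{proof}

We turn to Proposition~\ref{p-sign}. Since~\eqref{small} fails, $L$ is unbounded. Choose~$n_0$ with $2^{n_0}>\max\{\gamma_0,L(1)\}$, and for $n\ge n_0$ put $m_n=\min\{r_+(2^n),r_-(2^n)\}$. Then $m_n>1$, $L(m_n)=2^n$, and $m_n\to\infty$. Furthermore,
\begin{equation}\label{sum}
\sum_{n\ge n_0}\frac{\log m_{n+1}}{4^n}
\le\int_1^\infty\sum_{n:\,2^{n+1}>L(r)}4^{-n}\,\frac{\dd r}r
\le C\int_1^\infty\frac{\dd r}{rL(r)^2}<\infty.
\end{equation}
Suppose that $\|z\|_\infty\le m_{n+1}$. We use Lemma~\ref{l-sign} or its mirror image, according to the sign that realises the minimum defining~$m_n$, with $\gamma=2^n$ and $M=m_{n+1}$. This gives a control taking~$z$ to a state~$z'$ with $\|z'\|_\infty\le m_n+2^{-n}$, in a time at most $C(2^{-n}+4^{-n}\log m_{n+1})$. Truncating~$z'$ at the levels $\pm m_n$ changes it by at most $2^{-n}|D|$ in~$L^1$ and gives an admissible starting point for the next stage.

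We begin with $z=\RR_1(u_0,0)$, which is bounded by $m_{n+1}$ for some~$n$, and repeat this construction down to $n=n_0$. By~\eqref{sum}, the total time is bounded by a number~$T_1$ independent of~$u_0$. Now apply the concatenation of these controls to the true solution, with no truncations. By~\eqref{contr}, the truncation errors add up without being amplified. Hence the final state has $L^1$ norm at most $M_1=|D|(m_{n_0}+1)$. Free evolution up to time~$T_1$ does not increase this norm. \qed

\subsection{Lower bound for the time and absence of approximate controllability}
By symmetry, we can assume that $(\KO_+)$ holds. Then $L_+(r)\to\infty$. Write $y=y_{\ee_+}$ and $y_*=\min_{\overline\omega}y$. As $\overline\omega\subset D$, we have $y_*>0$, and we can fix a ball~$B$ with $\overline B\subset D\cap\{y<y_*\}$.

\medskip
{\it Step 1: A barrier that the control cannot cross}. Given $T_0>0$, choose $r_0>0$ with $L_+(r_0)\ge\gamma_0$ and $\varkappa L_+(r_0)\ge2y_*/T_0$. Put $\Psi(v)=\frac\varkappa2\int_{r_0}^vL_+$. The integral of $1/\Psi$ diverges at~$r_0$. It converges at infinity, because $\Psi(v)\ge\frac\varkappa4vL_+(v/2)$ for $v\ge2r_0$. Hence $V'=\Psi(V)$ has an increasing solution $V:(-\infty,0)\to(r_0,\infty)$ that blows up at~$0$. We set $V=+\infty$ on $[0,\infty)$.

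Let $\bar u=V(y-b(t))$, where either $b(t)=y_*t/T_0$ on $J_{T_0}$, or $b\equiv y_*$. In both cases $\bar u=+\infty$ on~$\omega$. Where~$\bar u$ is finite, \eqref{cone} gives
$$
\LL\bar u=\Psi(\bar u)\Bigl(-b'+\ee_+\cdot A'(\bar u)-\frac\varkappa2L_+(\bar u)\Bigr)\ge0.
$$
Let $u=\RR_t(u_0,\zeta)$, where $u_0\in L^\infty$, $u_0\le\bar u(0)$, and~$\zeta$ is any control. Take $N>\sup|u|$ and a smooth non-decreasing function~$\Theta$ such that $\Theta(v)=v$ for $v\le N$ and~$\Theta$ is constant on $[N+1,\infty]$. On the set $\{u>\Theta(\bar u)\}$ we have $\bar u<N$, so that $\LL u=0\le\LL\Theta(\bar u)$ there. By comparison, $u\le\Theta(\bar u)$, and hence $u\le\bar u$.

For the first choice of~$b$, we have $\bar u(0)\equiv+\infty$. Setting $C_0=\max_{\overline B}V(y-y_*)$, we conclude that, for every control,
\begin{align}
\RR_{T_0}(u_0,\zeta)&\le C_0\quad\mbox{on $\overline B$, for all $u_0\in L^\infty$},\label{bar1}\\
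\RR_t(u_0,\zeta)&\le C_0\quad\mbox{on $\overline B$, for all $t\ge0$ and bounded $u_0\le0$}.\label{bar2}
\end{align}

{\it Step 2: Proof of assertion\/}~(d). Let $T\ge T_0$. We use~\eqref{bar1} and~\eqref{contr} on the interval $[T-T_0,T]$ to obtain
$$
\int_B\RR_T(u_0,h+\zeta)\,\dd x\le C_1:=C_0|B|+H|D|T_0.
$$
By density, this holds for all integrable $u_0$ and all integrable~$\zeta$ vanishing outside~$\omega$. The function $u_1=(R+C_1)|B|^{-1}{\mathbf1}_B$ has the required property.

\smallskip
{\it Step 3: Proof of~\eqref{lower}}. Take $T_0=1$ in Step~1. Let $u_0\equiv-M$, where $M=R/|D|$, and suppose that a control~$\zeta$ achieves~\eqref{goal} at time~$T$. Put $u(t)=\RR_t(u_0,\zeta)$. Let $x_0$ and~$\sigma$ be the centre and radius of~$B$, and let $z=1-|x-x_0|^2/\sigma^2$. We compare~$u$ on~$B$ with
$$
\bar v=C_0-\mu(t)z^2,\qquad\mu'=-C_2\,\mu L_-(\mu)^2,\qquad\mu(0)=M.
$$
Note that $\mu>0$ at all times. On the range of $\bar v(t)$, we have $|A'|\le G:=L_+(C_0)L_-(\mu)$. Using the inequalities $2Gz|\nabla z|\le|\nabla z|^2+G^2z^2$ and
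$$
|\nabla z|^2+2z\Delta z=4\sigma^{-2}\bigl(1-(d+1)z\bigr)\ge-\sigma^{-2}(d+1)^2z^2,
$$
we find that
\begin{align*}
\LL\bar v&\ge-\mu'z^2+\mu\bigl(2|\nabla z|^2+2z\Delta z-2Gz|\nabla z|\bigr)\\
&\ge z^2\bigl(-\mu'-\mu G^2-\mu\sigma^{-2}(d+1)^2\bigr).
\end{align*}
This is non-negative if~$C_2$ is large, independently of~$M$. We also have $\bar v(0)\ge u_0$, and $\bar v\ge u$ on~$\p B$ by~\eqref{bar2}. Since $\zeta=0$ in~$B$, it follows that $u\le\bar v$ there. On the other hand, \eqref{goal} and~\eqref{contr} give $\|u(T)\|_1\le\|\hat u_0\|_1+2H|D|T$. Integrating the inequality $u(T)\le\bar v(T)$ over~$B$, we see that $\mu(T)\le C_3(1+T)$, where $C_3\ge1$ depends on~$\hat u_0$. By the equation for~$\mu$,
\begin{equation}\label{last}
\int_{C_3(1+T)}^M\frac{\dd r}{rL_-(r)^2}\le C_2T.
\end{equation}
If $M\ge4C_3$ and $T\le1$, the left-hand side is at least the integral over $[2C_3,4C_3]$. Thus $T\ge c>0$ for all large~$M$. Using~\eqref{last} again, we obtain
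$$
\int_1^M\frac{\dd r}{rL_-(r)^2}\le C_2T+\log\bigl(C_3(1+T)\bigr)\le C_4T.
$$
The contribution of~$L_+$ to $I(R)$ is bounded by $(\KO_+)$, and $R/M$ is constant. Hence $I(R)\le C_5T$. This proves~\eqref{lower} and completes the proof of the Main Theorem. \qed

\section{Appendix: proofs of the preliminary lemmas}

\subsection{Proof of Lemma~\ref{l-kato}}
Let $\beta_\delta(z)=\min\{1,z^+/\delta\}$ and $\eta_\delta(z)=\int_0^z\beta_\delta$. We test the equation
$$
\p_tw-\Delta w+\diver(aw)=\LL u-\LL v
$$
with $\phi\beta_\delta(w)$, which vanishes on~$\p G$. This gives
\begin{multline*}
\frac{\dd}{\dd t}\int_G\phi\,\eta_\delta(w)+\int_G\phi\,\beta_\delta'(w)\bigl(|\nabla w|^2-wa\cdot\nabla w\bigr)\\
=\int_G\bigl(\eta_\delta(w)\Delta\phi+w\beta_\delta(w)\,a\cdot\nabla\phi+\phi\beta_\delta(w)(\LL u-\LL v)\bigr).
\end{multline*}
The second integral on the left is at least $-\frac14\int_G\phi|a|^2w^2\beta_\delta'(w)\ge-C\delta$. Integrating in time and letting $\delta\to0$, we obtain~\eqref{kato}. \qed

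\subsection{Proof of Lemma~\ref{l-smooth}}
By density, we can assume that~$u_0$ is bounded. For $k\ge0$, put $v_k=(u-k-Ht)^+$. The norm $\|v_k\|_1$ is non-increasing by Lemma~\ref{l-kato}. We test the equation with~$v_k$. The flux term is the integral of the divergence of a field vanishing on~$\p D$, so
$$
\frac{\dd}{\dd t}\|v_k\|_2^2+2\|\nabla v_k\|_2^2\le0.
$$
Nash's inequality $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$ then gives $\|v_k(s+\sigma)\|_2^2\le C\sigma^{-d/2}\|v_k(s)\|_1^2$. We also have $v_{k'}\le v_k^2/(k'-k)$ for $k'>k$. Fix $t,k>0$, and set
$$
t_n=t(1-2^{-n}),\qquad k_n=k(1-2^{-n}),\qquad Y_n=\|v_{k_n}(t_n)\|_1,\qquad b=2^{1+d/2}.
$$
Then $Y_{n+1}\le C_1b^{n+1}t^{-d/2}k^{-1}Y_n^2$. If $k\ge C_1b^2t^{-d/2}Y_0$, induction shows that $Y_n\le b^{-n}Y_0$, whence $v_k(t)=0$. Since $Y_0=\|u_0^+\|_1$, this proves~\eqref{smooth}.

For $1\le t\le2$, inequality~\eqref{absorb} follows from~\eqref{smooth}. For $t\ge2$, the energy estimate and Poincar\'e's inequality give $\|u(t-1)\|_2\le e^{-c(t-2)}\|u(1)\|_2+CH$. It remains to apply~\eqref{smooth} on $[0,1]$ and on $[t-1,t]$. \qed

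\subsection{Proof of Lemma~\ref{l-linear}}
For $p$ as in~\eqref{carl}, define
$$
\Pi p=\bigl(-e^{-\tau\rho}(\p_tp+\Delta p),\ -e^{-\tau\rho}(\tau\xi)^{3/2}{\mathbf1}_{\omega_0}p\bigr)\in L^2(Q_T)\times L^2((0,T)\times\omega_0).
$$
Since $\xi\ge4/T^2$, inequality~\eqref{carl} implies that
$$
\Bigl|\iint_{Q_T}(f_0p-f_1\cdot\nabla p)\Bigr|\le C\tau^{-1/2}\|f\|_{(\tau)}\|\Pi p\|.
$$
By the Riesz theorem, this functional is the scalar product of $\Pi p$ with a unique element $(g_1,g_2)$ of the closure of the range of~$\Pi$. This element is linear in~$f$, and its norm is at most $C\tau^{-1/2}\|f\|_{(\tau)}$. Put $w=e^{-\tau\rho}g_1$ and $\eta=e^{-\tau\rho}(\tau\xi)^{3/2}{\mathbf1}_{\omega_0}g_2\in L^2(Q_T)$. Then $w$ satisfies the required estimate, and
$$
-\iint_{Q_T}w\,(\p_tp+\Delta p)=\iint_{Q_T}\bigl((f_0+\eta)p-f_1\cdot\nabla p\bigr).
$$
Taking all~$p$ with $p(T)=0$, we see that~$w$ coincides with the solution in~$\XX_T$ of the problem $\p_tw-\Delta w=f_0+\eta+\diver f_1$, $w(0)=0$. Allowing $p(T)$ to be arbitrary then gives $w(T)=0$. \qed

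\end{document}
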